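\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\Dom}{\mathcal{D}(L)}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Explosion times for semigroups]{Hardy inequalities and explosion times for semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the explosion time of the Schr\"odinger perturbation of a symmetric transition density by an arbitrary nonnegative potential. We also characterize the densities for which instantaneous explosion is equivalent to the failure of the Hardy inequality. For the Laplacian and compactly supported potentials the equivalence holds exactly in dimensions $d\le 3$, and in higher dimensions every explosion time occurs.
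\end{abstract}
\maketitle

\section{Introduction}\label{sec:int}

For which functions $q\ge0$ does the equation $\partial_tu=Lu+qu$ have a positive solution, and for how long? Baras and Goldstein \cite{BG} answered this for $L=\Delta$ and $q(x)=c|x|^{-2}$. If $c$ is at most the Hardy constant $(d/2-1)^2$, then solutions exist for all time. Otherwise they become infinite everywhere at once. For general $q$ the natural quantity is the least constant $\Lambda(q)\le\infty$ in the Hardy inequality
\begin{equation}\label{eq:Hardy}
\int qu^2\le \EEE(u,u)+\Lambda(q)\int u^2,
\end{equation}
where $\EEE$ is the quadratic form of $-L$.

The closest earlier result is due to Cabr\'e and Martel \cite{CM} and concerns the Dirichlet Laplacian. They proved that $\Lambda(q)<\infty$ if and only if there is a global positive solution of at most exponential growth. They also proved that explosion is instantaneous if $\Lambda((1-\varepsilon)q)=\infty$ for some $\varepsilon>0$. Results of this kind are known for variable coefficients \cite{GZ} and for the fractional Laplacian \cite{BK,BGJP}, and the first statement has an abstract version \cite{KLVW}. They leave undecided the potentials for which $\Lambda(q)=\infty$ but $\Lambda((1-\varepsilon)q)<\infty$ for all $\varepsilon>0$. Zhang \cite{Z06} characterized existence by a representation of $q$ through an auxiliary function of space and time, which comes from a logarithmic substitution. For general symmetric transition densities, Bogdan, Dyda and Kim \cite{BDK} derived both Hardy inequalities and non-explosion from explicit supermedian functions. They listed explosion of supercritical perturbations among the open problems.

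This paper solves the explosion problem in the setting of \cite{BDK}. For an initial function $f\ge0$, let $N(\lambda)$ be the supremum of $(\int fu)^2$ over the functions $u\ge0$ with $\int u^2\le1$ and $Lu+qu\ge\lambda u$ (the precise definition is \eqref{eq:N}). We prove that the explosion time is
\[
T(q)=\liminf_{\lambda\to\infty}\frac1\lambda\log\frac1{N(\lambda)}.
\]
No geometry, scaling or heat kernel bound is assumed, and $q$ is any nonnegative measurable function. The failure of \eqref{eq:Hardy} produces subsolutions $u$ for every $\lambda$, and the formula says that it matters how concentrated they are.

We then determine when the Hardy inequality alone decides the question. In homogeneous spaces and for potentials supported in a ball, this happens if and only if
\[
\int_0^1t\,p_t(x,x)\,dt<\infty.
\]
For $\Delta^{\alpha/2}$, $0<\alpha\le2$, the condition reads $d<2\alpha$. In these dimensions we also treat potentials with unbounded support. For instance, if $d\le3$ and $q\ge0$ is any measurable function on $\Rd$, then $\partial_tu=\Delta u+qu$ has a positive solution on some time interval if and only if, for some $C$,
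\[
\int qu^2\,dx\le\int|\nabla u|^2\,dx+C\int(1+|x|^2)u^2\,dx,\qquad u\in C_c^\infty(\Rd).
\]
For $d\ge4$ this is false. There are radially nonincreasing, compactly supported potentials $q\le c|x|^{-2}$ which violate the inequality and do not explode. Others explode at any prescribed positive time. To our knowledge neither the formula for $T(q)$ nor the critical dimension was known.

The paper is organized as follows. Theorem~\ref{thm:time} in Section~\ref{sec:expl} gives the explosion time. Theorem~\ref{thm:dich} in Section~\ref{sec:Hardy} characterizes the densities for which the Hardy inequality decides. Section~\ref{sec:Lap} concerns the Laplacian and the fractional Laplacian. It contains the criterion in low dimensions (Theorem~\ref{thm:low}), the examples in high dimensions (Theorem~\ref{thm:high}) and an explicit formula for radial potentials (Proposition~\ref{prop:rad}). Section~\ref{sec:other} treats bounded domains, L\'evy processes and metric measure spaces.

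Several tools are classical. The proof of Theorem~\ref{thm:time} uses a square function variant of Kato's inequality. We also use the Birman--Schwinger principle, Agmon's weighted estimates \cite{A} and the IMS localization formula \cite{CFKS}. The proof of Theorem~\ref{thm:high} rests on the fact that a point supports no interaction when $d\ge2\alpha$, cf. \cite{AGHH}. The potentials in Lemma~\ref{lem:trap} are ratios of the type used in \cite{BDK}.

Our arguments need symmetry and time-independent potentials. They do not decide what happens at the explosion time itself. When $d\ge 2\alpha$, we evaluate $N$ explicitly only for radial perturbations of the Laplacian.

We write $a\wedge b=\min\{a,b\}$, $a\vee b=\max\{a,b\}$ and $a_+=a\vee0$. The letters $c,c_1,\dots$ stand for positive constants, which may change from line to line, and $a\approx b$ means $c^{-1}b\le a\le cb$. We use the conventions $1/0=\infty$ and $1/\infty=0$. In $\Rd$, $B_r$ is the open ball with center $0$ and radius $r$.

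\section{Explosion for Schr\"odinger perturbations}\label{sec:expl}

Let $(X,\mathcal M,m)$ be a $\sigma$-finite measure space for which the real space $L^2=L^2(m)$ is separable. We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ its scalar product and norm, and by $L^2_+$ the cone of nonnegative functions. Inequalities between functions are understood almost everywhere.

Let $p$ be a symmetric subprobability transition density, as in \cite{BDK}. Thus $p_t(x,y)=p_t(y,x)\ge0$ is jointly measurable, satisfies the Chapman--Kolmogorov equations at all points, and $\int p_t(x,y)\,m(dy)\le1$. We assume that the corresponding semigroup $P_t$ is strongly continuous on $L^2$. Let $L$ be its generator, with domain $\Dom$, and let $\EEE$ be its quadratic form. For $\lambda>0$, the resolvent $G_\lambda=(\lambda-L)^{-1}$ has the kernel $g_\lambda=\int_0^\infty e^{-\lambda t}p_t\,dt$.

A \emph{potential} is a measurable function $q:X\to[0,\infty]$. The Schr\"odinger perturbation of $p$ by $q$ is the transition density $p^q=\sum_{n\ge0}p^{(n)}$, where $p^{(0)}=p$ and
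\[
p^{(n)}_t(x,y)=\int_0^t\int_Xp_s(x,z)\,q(z)\,p^{(n-1)}_{t-s}(z,y)\,m(dz)\,ds,
\]
see \cite{BHJ}. We write $P^q_t$ for the operator with kernel $p^q_t$. For $u_0\ge0$, the function $P^q_tu_0$ is the least solution, with values in $[0,\infty]$, of
\[
u(t)=P_tu_0+\int_0^tP_{t-s}\big(qu(s)\big)\,ds .
\]
This is the sense in which we understand $\partial_tu=Lu+qu$. If $q$ is bounded, then $P_t^q=e^{t(L+q)}$. If potentials increase to $q$, then their perturbations increase to $p^q$. This applies in particular to $q_k:=q\wedge k$, $k\in\mathbb N$. We put
\[
\Lambda(q)=\sup\Big\{\int qu^2\,dm-\EEE(u,u):\ \|u\|=1,\ \EEE(u,u)<\infty\Big\}.
\]
Then $\Lambda(q)=\lim_k\Lambda(q_k)$, and $\Lambda(q_k)$ is the top of the spectrum of $L+q_k$.

Fix $f\in L^2_+$, $f\ne0$, and define
\[
F_q(t)=\langle f,P^q_tf\rangle,\qquad T(q)=\sup\{t>0:F_q(t)<\infty\},
\]
with $\sup\emptyset=0$. We call $T(q)$ the \emph{explosion time}. In the classical situations it is the time after which $p_t^q(x,y)=\infty$ for all $x,y$, see Lemma~\ref{lem:complete}. The spectral theorem for $L+q_k$ gives
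\begin{equation}\label{eq:mono}
F_q(s)\le\|f\|^2+F_q(t)\quad(0<s<t),\qquad F_q(t)\le e^{\Lambda(q)t}\|f\|^2 .
\end{equation}
In particular $T(q)=\infty$ if $\Lambda(q)<\infty$.

For $\lambda\ge0$ let $\SSS_\lambda$ be the set of all $u\in\Dom\cap L^2_+$ such that $Lu+q_ku\ge\lambda u$ for some $k$. We define
\begin{equation}\label{eq:N}
N(\lambda)=\sup\{\langle f,u\rangle^2:\ u\in\SSS_\lambda,\ \|u\|\le1\}.
\end{equation}
Clearly $0\le N(\lambda)\le\|f\|^2$. Weaker notions of subsolution lead to the same quantity.

\begin{lem}\label{lem:sub}
Let $H=L+q_k$, $Q_t=e^{t(H-\lambda)}$ and $u\in L^2_+$. The following are equivalent:
\begin{enumerate}
\item[(i)] $Q_tu\ge u$ for all $t>0$;
\item[(ii)] $\langle u,(H-\lambda)h\rangle\ge0$ for all $h\in\Dom\cap L^2_+$;
\item[(iii)] $u$ is a limit in $L^2$ of functions $u_j\in\Dom\cap L_+^2$ with $Hu_j\ge\lambda u_j$.
\end{enumerate}
If they hold, then $\langle f,u\rangle^2\le N(\lambda)\|u\|^2$.
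\end{lem}
\begin{proof}
For $v\in L^2_+$, the function $\int_0^tQ_sv\,ds$ lies in $\Dom\cap L^2_+$, and $H-\lambda$ maps it to $Q_tv-v$. Taking it for $h$, we see that (ii) implies (i). Taking $u_j=j\int_0^{1/j}Q_su\,ds$, we see that (i) implies (iii). The symmetry of $H$ shows that (iii) implies (ii). The last assertion follows from (iii).
\end{proof}

\begin{thm}\label{thm:time}
For every potential $q$ and every $t>0$,
\begin{equation}\label{eq:two}
\sup_{\lambda\ge0}e^{\lambda t}N(\lambda)\ \le\ F_q(t)\ \le\ e^t\|f\|^2+\frac94\sum_{n=0}^\infty e^{(n+2)t}N(n).
\end{equation}
Consequently,
\begin{equation}\label{eq:T}
T(q)=\liminf_{\lambda\to\infty}\frac1\lambda\log\frac1{N(\lambda)}.
\end{equation}
\end{thm}
\begin{proof}
Let $u\in\SSS_\lambda$. By Lemma~\ref{lem:sub}, for a suitable $k$,
\[
e^{\lambda t/2}\langle f,u\rangle\le\langle f,P^{q_k}_{t/2}u\rangle\le\|P^{q_k}_{t/2}f\|\,\|u\|\le F_q(t)^{1/2}\|u\|.
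\]
This proves the first inequality.

For the second one, fix $k$ and $\lambda\ge0$, and let $H$ and $Q_t$ be as in Lemma~\ref{lem:sub}. Let $\sigma$ be the spectral measure of $f$ with respect to $H$, and let $I=(\lambda+1,\lambda+2]$. We claim that
\begin{equation}\label{eq:window}
\sigma(I)\le\tfrac94N(\lambda).
\end{equation}
We shall turn the sign-changing function $\one_I(H)f$ into a nonnegative subsolution. For $s\in\R$ let
\[
\phi_s=e^{-s(H-\lambda)}\one_I(H)f .
\]
This is a continuous curve in $L^2$, so we may assume that $\phi_s(x)$ is jointly measurable. We have $Q_t\phi_s=\phi_{s-t}$. Define
\[
u(x)=\Big(\int_0^\infty\phi_s(x)^2\,ds\Big)^{1/2}.
\]
By the spectral theorem,
\[
\|u\|^2=\int_I\frac{\sigma(d\mu)}{2(\mu-\lambda)}\le\frac{\sigma(I)}2 .
\]
The kernel of $Q_t$ is nonnegative, so Minkowski's integral inequality gives
\[
Q_tu\ge\Big(\int_0^\infty(Q_t\phi_s)^2\,ds\Big)^{1/2}=\Big(\int_{-t}^\infty\phi_s^2\,ds\Big)^{1/2}\ge u .
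\]
Thus $u$ satisfies condition (i) of Lemma~\ref{lem:sub}. By the Cauchy--Schwarz inequality, $u\ge\sqrt2\int_0^\infty e^{-s}\phi_s\,ds$. Since $f\ge0$, we get
\[
\langle f,u\rangle\ge\sqrt2\int_I\frac{\sigma(d\mu)}{1+\mu-\lambda}\ge\frac{\sqrt2}3\,\sigma(I).
\]
Lemma~\ref{lem:sub} now yields $\frac29\sigma(I)^2\le\frac12N(\lambda)\sigma(I)$, which is \eqref{eq:window}.

We split $F_{q_k}(t)=\int e^{\mu t}\sigma(d\mu)$ into integrals over $(-\infty,1]$ and $(n+1,n+2]$, $n\ge0$. Applying \eqref{eq:window} and letting $k\to\infty$, we obtain \eqref{eq:two}.

Let $\ell$ be the right-hand side of \eqref{eq:T}. If $F_q(t)<\infty$, then $\ell\ge t$ by the first inequality in \eqref{eq:two}. If $0<t<\ell$, then the series in \eqref{eq:two} converges. Since $\ell\ge0$, we conclude that $T(q)=\ell$.
\end{proof}

In \cite[Theorem~1]{BDK} non-explosion is certified by a supermedian function. The dual form of \eqref{eq:N} shows that non-explosion can always be certified by supersolutions, provided that we allow an error which is exponentially small in $\lambda$.

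\begin{cor}\label{cor:dual}
The function $N$ in Theorem~\ref{thm:time} is also given by
\[
N(\lambda)=\sup_k\ \inf_{h\in\Dom\cap L^2_+}\big\|(f+Lh+q_kh-\lambda h)_+\big\|^2 .
\]
\end{cor}
\begin{proof}
Fix $k$ and consider the convex cone of functions $\lambda h-Lh-q_kh-v$, where $h\in\Dom\cap L^2_+$ and $v\in L^2_+$. The infimum above is the squared distance from $f$ to this cone. The distance equals the supremum of $\langle f,u\rangle$ over $u$ in the polar cone with $\|u\|\le1$. The polar cone consists of the functions $u\in L^2_+$ which satisfy (ii) of Lemma~\ref{lem:sub}.
\end{proof}

\section{Hardy inequality and explosion}\label{sec:Hardy}

We keep the setting of Section~\ref{sec:expl} and fix a set $A\in\mathcal M$. For $M>0$ let
\[
D_M(x)=\int_{1/M}^\infty te^{-t}p_t(x,x)\,dt,\qquad D(x)=\int_0^\infty te^{-t}p_t(x,x)\,dt .
\]
By the Chapman--Kolmogorov equations, $D(x)=\|g_1(x,\cdot)\|^2$. The following lemma is our test for explosion.

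\begin{lem}\label{lem:test}
Let $1\le\lambda<\Lambda\big((q\wedge M)\one_A\big)$ and $0<a<\infty$. If $D_M^{1/2}\le a\,G_\lambda f$ on $A$, then $N(\lambda)\ge(2a)^{-2}$.
\end{lem}
\begin{proof}
Let $w=(q\wedge M)\one_A$ and $K=\sqrt w\,G_\lambda\sqrt w$. The operator $K$ is nonnegative definite and preserves positivity. Its norm is the supremum of $\int wu^2\,dm/(\EEE(u,u)+\lambda\|u\|^2)$, which is larger than $1$. Hence for some $\delta>0$ there is $\phi\ne0$ in the spectral subspace of $K$ for $[1+\delta,\infty)$. Inverting $K$ on this subspace, we put
\[
\xi=\sum_{j=0}^\infty|K^{-j}\phi|\in L^2_+ .
\]
Then $K\xi\ge\sum_{j\ge0}|K^{1-j}\phi|\ge\xi$. Let $\mu=\sqrt w\,\xi$ and $u=G_\lambda\mu$. We have $\sqrt w\,u=K\xi\ge\xi$. Therefore $u\ne0$ and
\[
\lambda u-Lu=\mu\le wu .
\]
Thus $u\in\SSS_\lambda$ and $\|\mu\|\le M\|u\|$.

Let $\tau=1/(2M)$ and $k_x=\int_\tau^\infty e^{-\lambda t}p_t(x,\cdot)\,dt$. By Chapman--Kolmogorov,
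\[
\|k_x\|^2=\int_{2\tau}^\infty(t-2\tau)e^{-\lambda t}p_t(x,x)\,dt\le D_M(x).
\]
Since $u=\int_0^\tau e^{-\lambda t}P_t\mu\,dt+\int_Ak_x\,\mu(x)\,m(dx)$, we obtain
\[
\|u\|\le\tau\|\mu\|+a\langle G_\lambda f,\mu\rangle\le\tfrac12\|u\|+a\langle f,u\rangle .
\]
So $\|u\|\le2a\langle f,u\rangle$, and the lemma follows.
\end{proof}

In the opposite direction, if $D$ is unbounded relative to $(G_1f)^2$, then we can create an arbitrarily large eigenvalue while hardly changing $F$.

\begin{lem}\label{lem:trap}
Let $h=G_1f$. Suppose that $h>0$ on $A$ and that $D/h^2$ is not essentially bounded on $A$. Let $w$ be a bounded potential, $\lambda\ge\|w\|_\infty+1$ and $\varepsilon>0$. Then there is a bounded potential $v$, vanishing off $A$, such that
\[
\Lambda(w+v)\ge\lambda\quad\text{and}\quad\int_0^\infty e^{-(\lambda+1)t}\big(F_{w+v}(t)-F_w(t)\big)\,dt\le\varepsilon .
\]
\end{lem}
\begin{proof}
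Put $z=\lambda+1$, $M=1/\varepsilon$, $U=(\lambda-L-w)^{-1}$ and $V=(z-L-w)^{-1}$. On nonnegative functions we have
\[
G_z\le V\le U\le G_1,\qquad U=V+VU .
\]
The operator $K=VU$ is symmetric, and $K\ge G_z^2$ on nonnegative functions. We first find a set $E\subset A$ on which $K\one_E$ is large.

The resolvent equation $g_1(x,\cdot)=g_z(x,\cdot)+(z-1)G_1[g_z(x,\cdot)]$ gives $D(x)^{1/2}\le z\|g_z(x,\cdot)\|$. Hence $\|g_z(x,\cdot)\|>2\sqrt M\,h(x)$ on a subset of $A$ of positive measure. Let $(\xi_j)$ be dense in $\{\xi\in L^2_+:\|\xi\|\le1\}$. By Fatou's lemma, $\|g_z(x,\cdot)\|=\sup_jG_z\xi_j(x)$. So there are $j$ and $E_0\subset A$ such that $0<m(E_0)<\infty$, $\inf_{E_0}h>0$ and $G_z\xi_j\ge2\sqrt M\,h$ on $E_0$. With $b=\langle h,\one_{E_0}\rangle$ we get
\[
\langle\one_{E_0},K\one_{E_0}\rangle\ge\|G_z\one_{E_0}\|^2\ge\langle G_z\xi_j,\one_{E_0}\rangle^2\ge4Mb^2 .
\]
We now proceed as in the usual proof that a graph of large average degree has a subgraph of large minimal degree. Let
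\[
E_{n+1}=\{x\in E_n:\ K\one_{E_n}(x)\ge Mb\,h(x)\},\qquad E=\bigcap_nE_n .
\]
By symmetry,
\begin{align*}
\langle\one_{E_n},K\one_{E_n}\rangle-\langle\one_{E_{n+1}},K\one_{E_{n+1}}\rangle
&\le2\langle\one_{E_n\setminus E_{n+1}},K\one_{E_n}\rangle\\
&\le2Mb\,\langle h,\one_{E_n\setminus E_{n+1}}\rangle .
\end{align*}
Summing over $n$, we find that $\langle\one_E,K\one_E\rangle\ge2Mb^2$, so $m(E)>0$. Since $K\one_{E_n}$ decreases to $K\one_E$, we also have
\begin{equation}\label{eq:core}
\chi:=K\one_E\ge Mb\,h\quad\text{on }E .
\end{equation}

Let $\psi=U\one_E$, so that $\psi=\chi+V\one_E$. By \eqref{eq:core}, $\psi$ is bounded away from zero on $E$. Define $v=1/\psi$ on $E$ and $v=0$ elsewhere. Then $v$ is bounded and $(L+w+v)\psi=\lambda\psi$, hence $\Lambda(w+v)\ge\lambda$.

Iterating the identity $\psi=\chi+V(v\psi)$, we obtain $\sum_{n\ge0}(Vv)^n\chi\le\psi$. By \eqref{eq:core} we have $Vf\le h\le\chi/(Mb)$ on $E$. The Laplace transform of the perturbation series of $e^{t(L+w+v)}$ in powers of $v$ therefore satisfies
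\[
\int_0^\infty e^{-zt}\big(P^{w+v}_tf-P^w_tf\big)\,dt=\sum_{n=1}^\infty(Vv)^nVf\le\frac\psi{Mb}.
\]
We take the scalar product with $f$ and use $\langle f,\psi\rangle=\langle Uf,\one_E\rangle\le b$.
\end{proof}

The next theorem requires that $f$ be visible from $A$, in the sense that
\begin{equation}\label{eq:vis}
\lambda G_\lambda f\ge c\,G_1f>0\quad\text{on }A,\qquad\lambda\ge1 .
\end{equation}
This holds for every $A$ if $f>0$ is supermedian, i.e.\ $P_tf\le f$, because then $\lambda G_\lambda f$ is nondecreasing in $\lambda$. It also holds if $f$ is bounded and $P_tf\ge c_1$ on $A$ for all small $t$. In that case
\begin{equation}\label{eq:vis2}
\lambda G_\lambda f\approx1\quad\text{on }A,\qquad\lambda\ge1 .
\end{equation}

\begin{thm}\label{thm:dich}
Assume \eqref{eq:vis}. The following are equivalent:
\begin{enumerate}
\item[(a)] $D\le c\,(G_1f)^2$ on $A$, for some constant $c$;
\item[(b)] if $q$ vanishes off $A$ and $\Lambda(q)=\infty$, then $T(q)=0$;
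\item[(c)] if $q$ vanishes off $A$ and $T(q)=\infty$, then $\Lambda(q)<\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (a), and let $q$ be as in (b). For each $\lambda\ge1$ there is $M$ with $\Lambda(q\wedge M)>\lambda$. By (a) and \eqref{eq:vis}, Lemma~\ref{lem:test} applies with $a=c\lambda$. Thus $N(\lambda)\ge c\lambda^{-2}$, and $T(q)=0$ by \eqref{eq:T}. Clearly (b) implies (c).

Suppose that (a) fails. Let $w_0=0$. Given $w_{n-1}$, we apply Lemma~\ref{lem:trap} with $w=w_{n-1}$, $\lambda=\|w_{n-1}\|_\infty+n$ and $\varepsilon=2^{-n}e^{-n(\lambda+1)}$, and we put $w_n=w_{n-1}+v$. Then
\[
\Lambda(w_n)\ge n,\qquad\int_0^n\big(F_{w_n}(t)-F_{w_{n-1}}(t)\big)\,dt\le2^{-n}.
\]
The potential $q=\lim w_n$ vanishes off $A$, and $\Lambda(q)=\infty$. By monotone convergence, $\int_0^nF_q\,dt\le\int_0^nF_{w_n}\,dt+1<\infty$ for every $n$. Hence $T(q)=\infty$, and (c) fails.
\end{proof}

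When (a)--(c) hold, we say that \emph{the Hardy inequality decides on $A$}. In view of \eqref{eq:mono}, there are then only two possibilities for a potential which vanishes off $A$. Either \eqref{eq:Hardy} holds with a finite constant and $F_q$ grows at most exponentially, or $F_q(t)=\infty$ for all $t>0$.

\section{Applications to (fractional) Laplacian}\label{sec:Lap}

Let $X=\Rd$ with Lebesgue measure, $0<\alpha\le2$ and $L=\Delta^{\alpha/2}:=-(-\Delta)^{\alpha/2}$. Then $\Dom$ is the Sobolev space $H^\alpha$. The density $p$ is continuous and positive, and $p_t(x,x)=ct^{-d/\alpha}$. So $D$ is constant, and it is finite if and only if $d<2\alpha$. For $\alpha<2$ we have
\[
\EEE(u,u)=\frac12\iint\big(u(x)-u(y)\big)^2\nu(x,y)\,dx\,dy,\qquad\nu(x,y)=c|x-y|^{-d-\alpha},
\]
and $p_t(x,y)\approx t^{-d/\alpha}\wedge t|x-y|^{-d-\alpha}$, see \cite{BlG}. In this section $f$ is bounded and has compact support.

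\begin{lem}\label{lem:complete}
The time $T(q)$ does not depend on such $f$. If $t>T(q)$, then $p^q_t(x,y)=\infty$ for all $x,y$. If $t<T(q)$, then $p_t^q$ is locally integrable on $\Rd\times\Rd$.
\end{lem}
\begin{proof}
Let $f_1$ be another such function, and let $\varepsilon>0$. Then $f_1\le cP_\varepsilon f$, and $f\le c(x)\,p_\varepsilon(x,\cdot)$ for every $x$. Since $p\le p^q$, the Chapman--Kolmogorov equations give
\[
\langle f_1,P^q_tf_1\rangle\le c^2F_q(t+2\varepsilon),\qquad F_q(t)\le c(x)c(y)\,p^q_{t+2\varepsilon}(x,y).
\]
All three assertions follow from this and \eqref{eq:mono}.
\end{proof}

Thus no nontrivial nonnegative solution of $\partial_tu=Lu+qu$ survives beyond $T(q)$, while bounded compactly supported data give solutions on $(0,T(q))$.

Let $\omega(r)=r^2$ if $\alpha=2$, and $\omega(r)=\log(1+r)$ if $\alpha<2$. Let $\kappa(q)\in[0,\infty]$ be the infimum of the numbers $\kappa>0$ such that, for some $C$,
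\begin{equation}\label{eq:Hw}
\int qu^2\,dx\le\EEE(u,u)+\int\big(C+\kappa\,\omega(|x|)\big)u^2\,dx,\qquad u\in C_c^\infty(\Rd).
\end{equation}

\begin{thm}\label{thm:low}
If $d<2\alpha$, then for every potential $q$,
\begin{align*}
\frac{\pi}{2\sqrt{\kappa(q)}}&\le T(q)\le\frac2{\sqrt{\kappa(q)}}&&\text{if }\alpha=2,\\
\frac{d+2\alpha}{\kappa(q)}&\le T(q)\le\frac{2d+2\alpha}{\kappa(q)}&&\text{if }\alpha<2.
\end{align*}
In particular, $T(q)>0$ if and only if \eqref{eq:Hw} holds for some $\kappa$, and $T(q)=\infty$ if and only if it holds for every $\kappa>0$. The lower bounds are valid in every dimension.
\end{thm}
\begin{proof}
We take $f=\one_{B_1}$. For compactly supported Lipschitz $\chi$ and $u\in H^{\alpha/2}$ let
\[
\Gamma(\chi,u)=\EEE(\chi u,\chi u)-\EEE(u,\chi^2u).
\]
Expanding the products, we find that $\Gamma(\chi,u)=\int|\nabla\chi|^2u^2\,dx$ if $\alpha=2$, and
\[
\Gamma(\chi,u)=\frac12\iint\big(\chi(x)-\chi(y)\big)^2u(x)u(y)\,\nu(x,y)\,dx\,dy\quad\text{if }\alpha<2 .
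\]

\emph{Step 1.} We show that, in every dimension,
\begin{equation}\label{eq:kappa}
\kappa(q)=\limsup_{R\to\infty}\frac{\Lambda(q\one_{B_R})}{\omega(R)}.
\end{equation}
Let $\eta_j$, $j\in\mathbb Z^d$, be the translates of a function in $C_c^\infty$, chosen so that $\sum_j\eta_j^2=1$. Then $\sum_j|\nabla\eta_j|^2\le c$ and $\sum_j(\eta_j(x)-\eta_j(y))^2\le c(1\wedge|x-y|^2)$. For $u\in C_c^\infty$ this gives
\[
\sum_j\EEE(\eta_ju,\eta_ju)=\EEE(u,u)+\sum_j\Gamma(\eta_j,u)\le\EEE(u,u)+c\|u\|^2 .
\]
If \eqref{eq:Hw} holds, we apply it to those $\eta_ju$ for which the support of $\eta_j$ meets $B_R$, and we add the results. Since $C_c^\infty$ is dense in $H^{\alpha/2}$, we get $\Lambda(q\one_{B_R})\le c+\kappa\,\omega(R+c)$. Conversely, applying the definition of $\Lambda$ to each $\eta_ju$, we get
\[
\int qu^2\,dx\le\EEE(u,u)+\int\big(c+\Lambda(q\one_{B_{|x|+c}})\big)u^2\,dx .
\]
As $\omega(R+c)/\omega(R)\to1$, these two bounds prove \eqref{eq:kappa}.

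\emph{Step 2. Lower bounds.} Assume \eqref{eq:Hw}. By mollification, it holds with $q_k$ in place of $q$ for all compactly supported functions in $H^{\alpha/2}$. Let $\lambda$ be large, $u\in\SSS_\lambda$ and $\|u\|\le1$. Then $\EEE(u,\chi^2u)\le\int(q_k-\lambda)\chi^2u^2\,dx$ for some $k$. Applying \eqref{eq:Hw} to $\chi u$, we obtain
\begin{equation}\label{eq:Agmon}
\int\big(\lambda-C-\kappa\,\omega(|x|)\big)\chi^2u^2\,dx\le\Gamma(\chi,u).
\end{equation}

Let $\alpha=2$. Define $R$ by $\kappa R^2=\lambda-C-1$, and let
\[
\rho(x)=\sqrt\kappa\int_{|x|}^R\sqrt{R^2-r^2}\,dr,\qquad x\in B_R .
\]
Take $\chi=e^\rho$ on $B_R$ and $\chi(x)=(R+1-|x|)_+$ elsewhere. On $B_R$ we have $(\lambda-C-\kappa|x|^2)\chi^2-|\nabla\chi|^2=e^{2\rho}$. Outside $B_R$ the same expression is at least $-1-\kappa(2R+1)$. Hence \eqref{eq:Agmon} yields
\[
\int_{B_R}e^{2\rho}u^2\,dx\le1+\kappa(2R+1).
\]
On $B_1$ we have $\rho\ge\sqrt\kappa\,(\pi R^2/4-R)$. Therefore
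\[
\log N(\lambda)\le-\frac{\pi\lambda}{2\sqrt\kappa}+c\sqrt\lambda,
\]
and $T(q)\ge\pi/(2\sqrt\kappa)$ by \eqref{eq:T}.

Let $\alpha<2$. Fix $\gamma\in(d/2,d/2+\alpha)$, and put
\[
\theta(x)=(1+|x|)^{-\gamma},\qquad j(x,y)=\frac{(\theta(x)-\theta(y))^2}{\theta(x)\theta(y)}\,\nu(x,y).
\]
Where $(1+|y|)/(1+|x|)\in[1/2,2]$, we have $j(x,y)\le c(1\wedge|x-y|^2)\nu(x,y)$, which is an integrable function of $x-y$. Where $1+|y|>2(1+|x|)$, we have
\[
j(x,y)\le c(1+|x|)^{-\gamma}(1+|y|)^{\gamma-d-\alpha},
\]
which is square integrable on $\Rd\times\Rd$. By symmetry, $j$ is the kernel of a bounded operator on $L^2$. Let $c_1$ be its norm.

Define $R$ by $\kappa\log(1+R)=\lambda-C-c_1-1$. Let $\delta=(1+R)^{-\gamma}$ and $\chi=(\theta-\delta)_+$, so that $\chi$ vanishes off $B_R$ and $\chi+\delta=\theta\vee\delta$. The quantity $(a-b)^2/(ab)$ does not increase when $a,b>0$ are replaced by $a\vee\delta$, $b\vee\delta$. Hence
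\[
\Gamma(\chi,u)\le\frac{c_1}2\|(\chi+\delta)u\|^2\le c_1\|\chi u\|^2+c_1\delta^2 .
\]
Now \eqref{eq:Agmon} gives $\|\chi u\|^2\le c_1\delta^2$. For large $\lambda$ we have $\chi\ge2^{-\gamma-1}$ on $B_1$, so $N(\lambda)\le c\,\delta^2\le c\,e^{-2\gamma\lambda/\kappa}$. Thus $T(q)\ge2\gamma/\kappa$, and we let $\gamma\to d/2+\alpha$.

In both cases it remains to let $\kappa$ decrease to $\kappa(q)$.

\emph{Step 3. Upper bounds.} Let $d<2\alpha$ and $0<\kappa<\kappa(q)$. By \eqref{eq:kappa}, there are arbitrarily large $R$ with $\lambda:=\kappa\,\omega(R)<\Lambda(q\one_{B_R})$. Since $D$ is a finite constant, Lemma~\ref{lem:test} with $A=B_R$ and large $M$ gives
\[
N(\lambda)\ge c\,\inf_{B_R}(G_\lambda f)^2 .
\]
If $\alpha=2$, we integrate the Gaussian kernel over $t_0\le t\le t_0+1/\lambda$, where $t_0=(R+1)/(2\sqrt\lambda)\approx1$. We get $G_\lambda f\ge c\lambda^{-1}e^{-\sqrt\lambda(R+1)}$ on $B_R$, and \eqref{eq:T} yields $T(q)\le2/\sqrt\kappa$. If $\alpha<2$, we integrate over $0<t<1/\lambda$ and get $G_\lambda f\ge c\lambda^{-2}(R+1)^{-d-\alpha}$ on $B_R$. Then \eqref{eq:T} yields $T(q)\le2(d+\alpha)/\kappa$. Finally we let $\kappa$ increase to $\kappa(q)$.
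\end{proof}

\begin{rem}
For $\alpha=2$ and $q(x)=|x|^2$ we have $\kappa(q)=1$, and Mehler's formula gives $T(q)=\pi/2$. So the constant $\pi/2$ cannot be improved. If $q$ has compact support, then by \eqref{eq:kappa} we have $\kappa(q)=0$ when $\Lambda(q)<\infty$, and $\kappa(q)=\infty$ otherwise.
\end{rem}

We turn to $d\ge2\alpha$. Here explosion is still instantaneous unless the truncations of $q$ violate the Hardy inequality very slowly.

\begin{cor}\label{cor:slow}
Let $A$ be a ball with $\Lambda(q\one_A)=\infty$. Let $\ell(M)=(d/\alpha-2)\log M$ if $d>2\alpha$, and $\ell(M)=\log\log M$ if $d=2\alpha$. Then
\[
T(q)\le\liminf_{M\to\infty}\frac{\ell(M)}{\Lambda\big((q\wedge M)\one_A\big)}.
\]
\end{cor}
\begin{proof}
Let $f$ be the indicator of a larger concentric ball, so that \eqref{eq:vis2} holds. For large $M$ we have $D_M\le ce^{\ell(M)}$. Lemma~\ref{lem:test} with $\lambda=\Lambda((q\wedge M)\one_A)-1$ gives $N(\lambda)\ge c\lambda^{-2}e^{-\ell(M)}$. We conclude by \eqref{eq:T}.
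\end{proof}

\begin{thm}\label{thm:high}
Let $d\ge2\alpha$ and $0<\tau\le\infty$. There is a radially nonincreasing potential $q$, vanishing off $B_1$, such that
\[
q(x)\le c|x|^{-\alpha},\qquad\Lambda(q)=\infty,\qquad T(q)=\tau .
\]
\end{thm}
\begin{proof}
The Fourier transform of a distribution supported at the origin is a polynomial. Since $d\ge2\alpha$, such a distribution belongs to $H^{-\alpha}$ only if it is zero. Hence $C_c^\infty(\Rd\setminus\{0\})$ is dense in $H^\alpha$, and it is a core of $L+w$ for every bounded $w$.

Fix a bounded potential $w$, and let $w^r=w+\beta(r)\one_{B_r}$ with arbitrary numbers $\beta(r)\ge0$. As $r\to0$, the operators $L+w^r$ converge to $L+w$ on this common core. Therefore they converge in the strong resolvent sense, and the spectral measures $\sigma_r$ of $f$ converge weakly to its spectral measure $\sigma$ for $L+w$, see \cite[Theorems~VIII.25 and~VIII.20]{RS}. For $t,\varepsilon,a>0$ we have $\int_{(a,\infty)}e^{\mu t}\sigma_r(d\mu)\le e^{-a\varepsilon}F_{w^r}(t+\varepsilon)$. So, along any sequence $r\to0$,
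\begin{equation}\label{eq:ui}
\text{if }F_{w^r}(t+\varepsilon)\text{ is bounded, then }F_{w^r}(t)\to F_w(t).
\end{equation}

We construct $w_0=0$ and $w_n=w_{n-1}+\beta_n\one_{B_{r_n}}$ with $r_n\le2^{-n}$, and we put $q=\lim w_n$. In the $n$-th step we use the above notation with $w=w_{n-1}$, and we set $\beta_n=\beta(r_n)$.

Let $\tau<\infty$. The function $\beta\mapsto F_{w+\beta\one_{B_r}}(\tau)$ is continuous. It tends to infinity, as the first order term of the perturbation series shows. So we can choose $\beta(r)$ such that $F_{w^r}(\tau)=F_w(\tau)+2^{-n}$. By \eqref{eq:ui}, $F_{w^r}(\tau+1/n)\to\infty$ as $r\to0$, and we choose $r_n$ for which this quantity exceeds $n$. Then $F_q(\tau)=F_0(\tau)+1<\infty$ and $F_q(\tau+1/n)>n$ for all $n$. By \eqref{eq:mono}, $T(q)=\tau$ and $\Lambda(q)=\infty$.

Let $\tau=\infty$. The function $\beta\mapsto\Lambda(w+\beta\one_{B_r})$ is also continuous and tends to infinity. We choose $\beta(r)$ such that $\Lambda(w^r)=\Lambda(w)+1$. By \eqref{eq:mono} and \eqref{eq:ui}, we can choose $r_n$ so that $F_{w_n}(j)\le F_{w_{n-1}}(j)+2^{-n}$ for $j=1,\dots,n$. Then $\Lambda(q)=\infty$, and $F_q(j)<\infty$ for all $j$.

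In both cases $q$ is radially nonincreasing and bounded outside each neighborhood of the origin. Suppose that $q(x)|x|^\alpha\to\infty$ along a sequence of points. Then $x\to0$ and $M:=q(x)\to\infty$. We have $q\wedge M=M$ on $B_{|x|}$, so a rescaled test function shows that $\Lambda(q\wedge M)\ge M-c|x|^{-\alpha}\ge M/2$ eventually. Corollary~\ref{cor:slow} then gives $T(q)=0$, a contradiction. Thus $q(x)\le c|x|^{-\alpha}$.
\end{proof}

For the Laplacian with an isolated radial singularity, Theorem~\ref{thm:time} reduces the problem to an ordinary differential equation. Let $\alpha=2$ and $d\ge2$. Let $q=q(|x|)$ vanish off $B_1$ and be bounded outside each neighborhood of the origin. For $\lambda\ge1$ let $\varphi_\lambda$ be the solution of
\[
(r^{d-1}\varphi')'=(\lambda-q(r))\,r^{d-1}\varphi,\qquad r>0,
\]
which vanishes at infinity and satisfies $\varphi_\lambda(1)=1$. For $r\ge1$ it is given by a modified Bessel function, and $\varphi_\lambda(r)\approx r^{(1-d)/2}e^{-\sqrt\lambda(r-1)}$.

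\begin{prop}\label{prop:rad}
If some $\varphi_\lambda$ has no zeros, then $T(q)=\infty$. Otherwise, with $r_\lambda$ denoting the largest zero of $\varphi_\lambda$,
\[
T(q)=\liminf_{\lambda\to\infty}\frac1\lambda\log\Big(1+\int_{r_\lambda}^1\varphi_\lambda(r)^2r^{d-1}\,dr\Big).
\]
\end{prop}
\begin{proof}
Write $\varphi=\varphi_\lambda$. If $\varphi>0$, then for $u\in C_c^\infty(\Rd\setminus\{0\})$,
\[
\int\big(|\nabla u|^2+(\lambda-q)u^2\big)\,dx=\int\varphi^2|\nabla(u/\varphi)|^2\,dx\ge0 .
\]
Such functions are dense in $H^1$, so $\Lambda(q)\le\lambda$ and $T(q)=\infty$.

In the other case, denote by $J(\lambda)$ the integral in the statement, and take $f=\one_{B_2\setminus B_1}$. Let $\psi(x)=\varphi(|x|)\one_{\{|x|>r_\lambda\}}$, and let $k$ be so large that $q_k=q$ for $|x|\ge r_\lambda$. For nonnegative $h\in H^2$, Green's formula gives
\[
\langle\psi,(\Delta+q_k-\lambda)h\rangle=\varphi'(r_\lambda)\int_{\partial B_{r_\lambda}}h\,dS\ge0 .
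\]
By Lemma~\ref{lem:sub}, $N(\lambda)\ge\langle f,\psi\rangle^2/\|\psi\|^2\ge c\lambda^{-1}/(1+J(\lambda))$.

To bound $N(\lambda)$ from above it suffices to consider radial $u\in\SSS_\lambda$, because averaging over rotations preserves $\langle f,u\rangle$ and does not increase $\|u\|$. Let $W=r^{d-1}(u'\varphi-u\varphi')$. On $(r_\lambda,\infty)$ we have
\[
W'=r^{d-1}\varphi\,(\Delta u+qu-\lambda u)\ge0 .
\]
Since $u,\psi\in H^1$, the function $W$ is integrable on $(1,\infty)$. Hence $W\le0$, that is, $u/\varphi$ is nonincreasing on $(r_\lambda,\infty)$. It follows that $\langle f,u\rangle\le c\,u(1)$ and $\|u\|^2\ge c\,u(1)^2J(\lambda)$. Together with $N(\lambda)\le\|f\|^2$, this gives $N(\lambda)\le c/(1+J(\lambda))$. We conclude by \eqref{eq:T}.
\end{proof}

\section{Applications to other transition densities}\label{sec:other}

We first consider bounded domains, which are the setting of \cite{CM} and \cite{BK}. Let $\Omega\subset\Rd$ be a bounded $C^{1,1}$ domain, $\delta(x)=\operatorname{dist}(x,\Omega^c)$ and $0<\alpha\le2$. Let $p$ be the Dirichlet heat kernel of $\Delta^{\alpha/2}$ in $\Omega$. By \cite{Z02,Cho} for $\alpha=2$ and \cite{CKS} for $\alpha<2$,
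\begin{equation}\label{eq:Dir}
p_t(x,x)\approx t^{-d/\alpha}\Big(1\wedge\frac{\delta(x)^\alpha}t\Big),\qquad x\in\Omega,\ 0<t\le1,
\end{equation}
and $p_t(x,y)\approx\delta(x)^{\alpha/2}\delta(y)^{\alpha/2}$ for each fixed $t>0$. We take for $f$ the ground state, so that $f\approx\delta^{\alpha/2}$. As in Lemma~\ref{lem:complete}, $p_t^q(x,y)=\infty$ for all $x,y\in\Omega$ if $t>T(q)$.

\begin{cor}\label{cor:dom}
On a compact set $A\subset\Omega$ of positive measure, the Hardy inequality decides if and only if $d<2\alpha$. On $A=\Omega$ it decides if and only if $d<\alpha$.
\end{cor}
\begin{proof}
The function $f$ is supermedian, so \eqref{eq:vis} holds, and $G_1f$ is a multiple of $f$. Since $t\mapsto p_t(x,x)=\|p_{t/2}(x,\cdot)\|^2$ is nonincreasing, we have $D(x)\approx\int_0^1t\,p_t(x,x)\,dt$. By \eqref{eq:Dir},
\[
\frac{D(x)}{(G_1f(x))^2}\approx\int_0^1t^{1-d/\alpha}\big(\delta(x)^{-\alpha}\wedge t^{-1}\big)\,dt .
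\]
This is bounded on compact sets if $d<2\alpha$, and it is infinite otherwise. As $\delta(x)$ decreases to $0$, the integral increases to $\int_0^1t^{-d/\alpha}\,dt$. It remains to apply Theorem~\ref{thm:dich}.
\end{proof}

\begin{rem}
For the Dirichlet Laplacian, the factor $1-\varepsilon$ in the theorem of Cabr\'e and Martel can thus be removed for all interior singularities exactly when $d\le3$. If singularities at the boundary are allowed, then it can be removed only for $d=1$.
\end{rem}

Finally we consider the two families of examples studied in \cite{BDK}. No scaling conditions are needed. Below, $A$ is a ball and $f$ is the indicator of a concentric ball of larger radius.

\begin{cor}\label{cor:Levy}
{\rm(i)} Let $p$ be the transition density of a symmetric L\'evy process in $\Rd$ with characteristic exponent $\Psi$. Then the Hardy inequality decides on $A$ if and only if
\[
\int_\Rd\frac{d\xi}{(1+\Psi(\xi))^2}<\infty .
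\]

{\rm(ii)} Let $p$ be as in Section~\ref{sec:expl}, on a metric measure space $(X,\rho,m)$ with $m(B(x,r))\approx V(r)\in(0,\infty)$ for all $x\in X$ and $r>0$. Let $\phi$ be an increasing bijection of $[0,\infty)$. Assume that $p_t(x,y)\approx1/V(\phi^{-1}(t))$ for $0<t\le1$ and $\rho(x,y)\le\phi^{-1}(t)$. Then the Hardy inequality decides on $A$ if and only if
\[
\int_0^1\frac{t\,dt}{V(\phi^{-1}(t))}<\infty .
\]
\end{cor}
\begin{proof}
In both cases $P_tf\ge c$ on $A$ for small $t$. In (i) this follows from stochastic continuity, and in (ii) from integrating $p_t(x,\cdot)$ over $B(x,\phi^{-1}(t))$. So \eqref{eq:vis} and \eqref{eq:vis2} hold, and condition (a) of Theorem~\ref{thm:dich} says that $D$ is essentially bounded on $A$. In (i), $D=(2\pi)^{-d}\int(1+\Psi)^{-2}\,d\xi$ by Plancherel's theorem. In (ii), $D(x)\approx\int_0^1t\,p_t(x,x)\,dt$, as in the proof of Corollary~\ref{cor:dom}.
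\end{proof}

If $V(r)=r^{d_f}$ and $\phi(r)=r^{d_w}$, as for many diffusions and jump processes on fractals, then the condition in (ii) says that the spectral dimension $2d_f/d_w$ is less than $4$.

\begin{thebibliography}{99}

\bibitem{A}
S.~Agmon.
\newblock {\em Lectures on exponential decay of solutions of second-order elliptic equations}, volume~29 of {\em Mathematical Notes}.
\newblock Princeton University Press, Princeton, 1982.

\bibitem{AGHH}
S.~Albeverio, F.~Gesztesy, R.~H{\o}egh-Krohn, and H.~Holden.
\newblock {\em Solvable models in quantum mechanics}.
\newblock Springer, New York, 1988.

\bibitem{BG}
P.~Baras and J.~A. Goldstein.
\newblock The heat equation with a singular potential.
\newblock {\em Trans. Amer. Math. Soc.}, 284(1):121--139, 1984.

\bibitem{BK}
A.~BenAmor and T.~Kenzizi.
\newblock The heat equation for the {D}irichlet fractional {L}aplacian with negative potentials: existence and blow-up of nonnegative solutions.
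\newblock arXiv:1402.3141, 2014.

\bibitem{BlG}
R.~M. Blumenthal and R.~K. Getoor.
\newblock Some theorems on stable processes.
\newblock {\em Trans. Amer. Math. Soc.}, 95:263--273, 1960.

\bibitem{BDK}
K.~Bogdan, B.~Dyda, and P.~Kim.
\newblock Hardy inequalities and non-explosion results for semigroups.
\newblock {\em Potential Anal.}, 44:229--247, 2016.

\bibitem{BGJP}
K.~Bogdan, T.~Grzywny, T.~Jakubowski, and D.~Pilarczyk.
\newblock Fractional {L}aplacian with {H}ardy potential.
\newblock {\em Comm. Partial Differential Equations}, 44(1):20--50, 2019.

\bibitem{BHJ}
K.~Bogdan, W.~Hansen, and T.~Jakubowski.
\newblock Time-dependent {S}chr\"odinger perturbations of transition densities.
\newblock {\em Studia Math.}, 189(3):235--254, 2008.

\bibitem{CM}
X.~Cabr\'e and Y.~Martel.
\newblock Existence versus explosion instantan\'ee pour des \'equations de la chaleur lin\'eaires avec potentiel singulier.
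\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 329(11):973--978, 1999.

\bibitem{CKS}
Z.-Q. Chen, P.~Kim, and R.~Song.
\newblock Heat kernel estimates for the {D}irichlet fractional {L}aplacian.
\newblock {\em J. Eur. Math. Soc.}, 12(5):1307--1329, 2010.

\bibitem{Cho}
S.~Cho.
\newblock Two-sided global estimates of the {G}reen's function of parabolic equations.
\newblock {\em Potential Anal.}, 25(4):387--398, 2006.

\bibitem{CFKS}
H.~L. Cycon, R.~G. Froese, W.~Kirsch, and B.~Simon.
\newblock {\em Schr\"odinger operators with application to quantum mechanics and global geometry}.
\newblock Springer, Berlin, 1987.

\bibitem{GZ}
J.~A. Goldstein and Q.~S. Zhang.
\newblock Linear parabolic equations with strong singular potentials.
\newblock {\em Trans. Amer. Math. Soc.}, 355(1):197--211, 2003.

\bibitem{KLVW}
M.~Keller, D.~Lenz, H.~Vogt, and R.~Wojciechowski.
\newblock Note on basic features of large time behaviour of heat kernels.
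\newblock {\em J. Reine Angew. Math.}, 708:73--95, 2015.

\bibitem{RS}
M.~Reed and B.~Simon.
\newblock {\em Methods of modern mathematical physics. {I}. Functional analysis}.
\newblock Academic Press, New York, second edition, 1980.

\bibitem{Z02}
Q.~S. Zhang.
\newblock The boundary behavior of heat kernels of {D}irichlet {L}aplacians.
\newblock {\em J. Differential Equations}, 182(2):416--430, 2002.

\bibitem{Z06}
Q.~S. Zhang.
\newblock When does a {S}chr\"odinger heat equation permit positive solutions.
\newblock arXiv:math/0601593, 2006.

\end{thebibliography}

\end{document}
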